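\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf Final States for the Einstein--Klein--Gordon Equations\\ near de~Sitter Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\addtocounter{section}{-1}

\begin{abstract}
We study the Einstein equations with a positive cosmological constant, weakly coupled to a self-interacting scalar field with large data and no symmetry. We prove that the spacetime is future complete and that every late-time limit seen by any observer is a static solution. For the Higgs potential we find the exact range of masses in which these limits must be de~Sitter spacetime.
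\end{abstract}

\section{Introduction and Statement of Results}

This paper determines what an observer sees at late times in an exponentially expanding universe that contains a large, weakly gravitating, nonlinear scalar field.

We use units in which the cosmological constant equals $3$. The de~Sitter line element is then
\begin{equation}\label{dS}
\bar g=-dt^2+e^{2t}|dx|^2=-dt^2+|dy-y\,dt|^2,\qquad y=e^tx\in\R^3 .
\end{equation}
The observer at $x=0$ receives signals only from the region $|y|<1$. This region is static, and its boundary is the observer's cosmological horizon. The cosmic no-hair conjecture \cite{GH,Wald} predicts that observers in more general expanding universes eventually see the same picture.

A test field $\phi$ with values in $\R^N$ and potential $V$ obeys the Klein--Gordon equation
\begin{equation}\label{KG}
\phi_{tt}+3\phi_t-e^{-2t}\Delta\phi=-V'(\phi).
\end{equation}
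If the field gravitates, then (\ref{KG}) is replaced by the system
\begin{equation}\label{EKG}
\Ric(g)=3g+\ve\big(d\phi\otimes d\phi+V(\phi)g\big),\qquad \Box_g\phi=V'(\phi),
\end{equation}
where $\ve=8\pi G>0$ and a sum over the components of $\phi$ is understood. Throughout, $V$ is real analytic and
\begin{equation}\label{V}
V=V_4+V_1,\qquad V_4\ \mbox{a positive definite quartic form},\qquad V_1'(\phi)=o(|\phi|^3)\ \mbox{ as }|\phi|\to\infty .
\end{equation}
No assumption is made on the critical points of $V$. The main example is the Higgs potential
\begin{equation}\label{Higgs}
V(\phi)=\frac\lambda4\Big(|\phi|^2-\frac{\mu^2}\lambda\Big)^2,\qquad\lambda>0 .
\end{equation}

Yagdjian and Galstian \cite{YG} constructed the fundamental solutions for the linear part of (\ref{KG}) and derived $L^p-L^q$ estimates, as a first step toward the nonlinear problem. Small solutions of (\ref{KG}) were subsequently treated in \cite{Y,Baskin,HV}, and the quartic potential in \cite{Nakamura}. Large conformally coupled fields were shown to decay in \cite{Tau}. In these works the metric is prescribed.

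For the Einstein equations, Friedrich \cite{Fr} proved the stability of de~Sitter spacetime in vacuum. The result closest to ours is due to Ringstr\"om \cite{Ri}. He proved future completeness and convergence to de~Sitter geometry for (\ref{EKG}), without symmetry, when $\phi$ starts close to a nondegenerate minimum of $V$. For a constant potential, perturbations of the homogeneous isotropic solutions are treated in \cite{Fo}, and ${\mathbb T}^2$-symmetric solutions in \cite{Ra}. In all these cases the matter disappears from the view of each observer.

This cannot be expected for large data and a nonconvex potential. Basu and Vilenkin \cite{BV} found, numerically and by linearization, stationary domain walls, strings and monopoles of (\ref{KG}), (\ref{Higgs}) when $\mu^2>4$. Static gravitating solutions with a nonconstant field were found numerically in \cite{TMN}. Thus the source in the Einstein equations need not decay, and there is no single solution about which to linearize. Our first result is that the spacetime is nevertheless complete.

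By initial data we mean a smooth solution $(\Sigma,h,{\sf k},\phi_0,\phi_1)$ of the constraint equations for (\ref{EKG}) on a three-manifold $\Sigma$. Here $h$ is the metric, ${\sf k}$ is the second fundamental form, and $\phi_1$ is the normal derivative of $\phi$. We write $I$ for the Euclidean metric and $B_R$ for the ball of radius $R$ in $\R^3$. The data of (\ref{dS}) are $h={\sf k}=I$.

\begin{theorem}\label{T1}
There is an absolute integer $s$ with the following property. For every $V$ as in (\ref{V}) and every $M>0$ there is $\ve_0>0$ such that, if $0<\ve\le\ve_0$ and every point of $\Sigma$ is the centre of a chart onto $B_7$ in which
\begin{equation}\label{data}
\|h-I\|_{C^s}+\|{\sf k}-I\|_{C^s}\le\ve_0,\qquad \|\phi_0\|_{C^s}+\|\phi_1\|_{C^s}\le M,
\end{equation}
then the maximal globally hyperbolic development is future causally geodesically complete.
\end{theorem}

Lemma~\ref{Ldata} provides such data on a torus for arbitrary $\phi_0$, and for arbitrary momentum density with zero total momentum.

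An {\it observer} is a future inextendible timelike curve starting on $\Sigma$. We call a solution of (\ref{EKG}) on $\R\times B_3$ a {\it static solution} if it is real analytic in suitable coordinates and has a Killing field $K$ with the following properties:
\begin{itemize}
\item $K\phi=0$;
\item $K$ generates a null hypersurface $\cH\cong\R\times S^2$, on which $\nabla_KK=K\ne0$;
\item inside $\cH$ the field $K$ is timelike and hypersurface orthogonal.
\end{itemize}
The next theorem is the main result.

\begin{theorem}\label{T2}
Under the assumptions of Theorem~\ref{T1}, with $\ve_0$ small enough, let $\gamma$ be any observer. There are coordinates $(t,y)\in[0,\infty)\times B_3$ on a part of the development, in which $g$ is uniformly close to $\bar g$, such that the following holds.

{\rm(i)} The chronological past of $\gamma$, to the future of $\Sigma$, is a set $\{|y|<f(t,y/|y|)\}$ with $f$ close to $1$. The area of the section $S_t$ of its boundary is nondecreasing and has a finite limit ${\sf A}$.

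{\rm(ii)} Every sequence $t_n\to\infty$ has a subsequence along which $(g,\phi)(t_n+\cdot,\cdot)$ converges in $C^\infty_{\rm loc}(\R\times B_3)$. Every such limit is a static solution whose horizon has area ${\sf A}$.
\end{theorem}

In other words, the distance from what the observer sees to the set of static solutions tends to zero as $t\to\infty$. The last theorem decides when the no-hair prediction is correct.

\begin{theorem}\label{T3}
{\rm(i)} If $V\ge0$ and the Hessian satisfies $V''\ge-4$ on $\R^N$, then in every limit of Theorem~\ref{T2} the field $\phi$ is a constant critical point of $V$, and $g$ has constant curvature. This applies to (\ref{Higgs}) with $\mu^2\le4$.

{\rm(ii)} For (\ref{Higgs}) with $\mu^2>4$ and every sufficiently small $\ve$, there are data on a torus satisfying (\ref{data}), with $M$ independent of $\ve$, and an observer for whom $\phi$ is nonconstant in every limit. None of these limits has constant curvature.
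\end{theorem}

So the threshold of \cite{BV} is exact for the gravitating, time dependent problem. We point out two limitations. The coupling $\ve$ must be small in terms of $M$. Also, we do not prove that the static limit is independent of the sequence $t_n$.

The proof has three parts. First, the metric is renormalized separately along each worldline, which gives global existence although the source does not decay. Second, the red-shift damps derivatives of order $k$ at a rate proportional to $k$, and this forces every late-time limit to be real analytic. Third, the area law shows that no radiation crosses the horizon of a limit. Since the limit is bounded for all negative times, this produces a Killing field.

Several ideas are borrowed. The gauge and its damping terms are those of \cite{Ri}. The pointwise estimate of Section~\ref{S1} follows J\"orgens \cite{Jo}. The use of the red-shift in energy estimates is due to Dafermos and Rodnianski \cite{DR}. The area law is due to Hawking, and for cosmological horizons to Gibbons and Hawking \cite{GH}. The induction in Section~\ref{S6} is that of Moncrief and Isenberg \cite{MI}, with boundedness in the past in place of closed generators; a formal late-time version appears in \cite{TSK}. Analyticity of limiting trajectories was used for damped wave equations in \cite{HR,JL}.

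Section~\ref{S1} contains the bound for (\ref{KG}), and Section~\ref{S2} the reduction of (\ref{EKG}) to a hyperbolic system. Theorem~\ref{T1} is proved in Section~\ref{S3}. In Sections~\ref{S4} and \ref{S5} we study the horizon and the regularity of the limits. Theorems~\ref{T2} and \ref{T3} are proved in Sections~\ref{S6} and \ref{S7}. We use freely the local theory of quasilinear wave systems and the existence of the maximal development \cite{Rbook}.

\section{The Klein--Gordon Equation with Large Data}\label{S1}

The growth condition (\ref{V}) enters the paper only through the following estimate. Constants $C_V$ depend only on $V$, and constants $C_M$ depend on $V$ and $M$.

\begin{proposition}\label{P1}
A smooth solution of (\ref{KG}) with $\|\phi(0)\|_{C^1(\R^3)}+\|\phi_t(0)\|_{C^0(\R^3)}\le M$ exists for all $t\ge0$, and
$|\phi(t,x)|\le C_V+C_Me^{-t/2}$.
\end{proposition}

\pf It suffices to prove the bound. Put $W=V-|\phi|^2+C_V$. By (\ref{V}) we can arrange that
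\[
1+|\phi|^4\le C_VW,\qquad |W'|\le C_V(1+|\phi|^3),\qquad 4W-\phi\cdot W'\le\tfrac12W+C_V .
\]
With $\tau=e^{-t}$ and $\psi=\phi/\tau$, equation (\ref{KG}) becomes
$\psi_{\tau\tau}-\Delta\psi=-\tau^{-3}W'(\tau\psi)$.
We estimate $\psi$ at a point $(\tau_0,0)$. A tilde denotes restriction to the cone $\tau=\tau_0+|x|$. For $\tau_0\le\tau\le1$ let
\begin{align*}
E(\tau)&=\int_{|x|<\tau-\tau_0}\Big(\tfrac12|\psi_\tau|^2+\tfrac12|\nabla\psi|^2+\tau^{-4}W(\tau\psi)\Big)dx,\\
F(\tau)&=\int_{\tau-\tau_0<|x|<1-\tau_0}\Big(\tfrac12|\nabla\tilde\psi|^2+\tilde\tau^{-4}W(\tilde\tau\tilde\psi)\Big)dx .
\end{align*}
The energy identity gives
\[
-\frac d{d\tau}(E+F)=\int_{|x|<\tau-\tau_0}\tau^{-5}(4W-\phi\cdot W')\,dx\le\frac{E+F}{2\tau}+\frac{C_V}{\tau^2}.
\]
Hence $F(\tau_0)\le C_M\tau_0^{-1/2}+C_V\tau_0^{-1}$. On the ball $|x|<1-\tau_0$, Hardy's inequality gives $\int|\tilde\psi|^2|x|^{-2}\le8F(\tau_0)+C_M$, and also $\int|\tilde\psi|^4\le C_VF(\tau_0)$. By Kirchhoff's formula and the Cauchy--Schwarz inequality,
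\[
|\psi(\tau_0,0)|\le C_M+C_V\int\frac{|\tilde\psi|^3+(\tau_0+|x|)^{-3}}{|x|}\,dx\le C_M+C_VF(\tau_0)+\frac{C_V}{\tau_0}.
\]
It remains to multiply by $\tau_0$. \eop

\section{The Reduced Equations}\label{S2}

In coordinates $x^0=t,x^1,x^2,x^3$ put
\[
H^{\mu\alpha\beta}=\nabla^\alpha\nabla^\beta x^\mu=\tfrac12\big(g^{\alpha\sigma}\partial_\sigma g^{\mu\beta}+g^{\beta\sigma}\partial_\sigma g^{\mu\alpha}-g^{\mu\sigma}\partial_\sigma g^{\alpha\beta}\big),\qquad Q^{\mu\nu}=H^{\mu\alpha\beta}H^\nu{}_{\alpha\beta},
\]
\[
G^\mu=\Box_gx^\mu+3\delta^\mu_0,\qquad P=-g^{\alpha\beta}\partial_\alpha\partial_\beta+3\partial_t .
\]
Then $\Box_g=-P+G^\sigma\partial_\sigma$ on functions. Bochner's formula for the functions $x^\mu,x^\nu$ reads
\begin{equation}\label{Boch}
2\Ric^{\mu\nu}=\Box_g(g^{\mu\nu})-2Q^{\mu\nu}-\partial^\mu G^\nu-\partial^\nu G^\mu .
\end{equation}
Let $S$ be the right-hand side of the first equation in (\ref{EKG}). The {\it reduced system} is
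\begin{equation}\label{red}
-Pg^{\mu\nu}=2Q^{\mu\nu}+2S^{\mu\nu}+D^{\mu\nu},\qquad P\phi=-V'(\phi),
\end{equation}
where $D^{0\mu}=D^{\mu0}=4G^\mu$ and $D^{ij}=0$. It is invariant under translations of $t$ and under all affine changes of $x$.

Given initial data, we prescribe $g_{00}=-1$, $g_{0i}=0$, $g_{ij}=h_{ij}$, $\partial_tg_{ij}=2{\sf k}_{ij}$ at $t=0$, and determine $\partial_tg_{0\mu}$ from $G=0$. By (\ref{Boch}), for a solution of (\ref{red}) the tensor $2(\Ric-S)^{\mu\nu}$ equals $-\partial^\mu G^\nu-\partial^\nu G^\mu$ plus terms linear in $G$. The usual argument \cite{Ri,Rbook} then applies. The constraints give $\partial_tG=0$ initially, and the Bianchi identity gives a homogeneous linear wave system for $G$. So $G=0$ and (\ref{EKG}) holds in the domain of dependence of the set on which the data are chosen in this way.

We describe the metric by $w=(a,b,c)$, where
\[
g^{00}=-1+a,\qquad g^{0i}=e^{-t}b^i,\qquad g^{ij}=e^{-2t}(\delta^{ij}+c^{ij}).
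\]

\begin{lemma}\label{Llin}
With $q^i=e^{-t}(\partial_jc^{ij}-\frac12\partial_ic^{jj})$, the metric equations in (\ref{red}) have the form
\begin{equation}\label{abc}
(P+2\partial_t+6)a={\sf N}_a,\qquad(P+2\partial_t+6)b=-2q+{\sf N}_b,\qquad Pc={\sf N}_c .
\end{equation}
Here ${\sf N}$ is an analytic function of $(w,w_t,e^{-t}\nabla w)$ vanishing to second order at zero, plus $\ve$ times an analytic function of $(w,\phi,\phi_t,e^{-t}\nabla\phi)$.
\end{lemma}

\pf By the invariance under $(t,x)\mapsto(t-t_0,e^{t_0}x)$, it suffices to linearize at $w=0$, $\ve=0$, $t=0$. To first order in $w$,
\begin{gather*}
H^{000}=-\tfrac12a_t,\qquad H^{00j}=\tfrac12\partial_ja,\qquad H^{i00}=b^i-b^i_t-\tfrac12\partial_ia,\qquad H^{ijj}=q^i+b^i,\\
H^{0ij}=(a-1)\delta^{ij}+\tfrac12c^{ij}_t-c^{ij}+\tfrac12(\partial_ib^j+\partial_jb^i),\\
H^{i0j}=(1-a)\delta^{ij}-\tfrac12c^{ij}_t+c^{ij}+\tfrac12(\partial_jb^i-\partial_ib^j),
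\end{gather*}
and $g_{00}=-1-a$, $g_{0i}=b^i$, $g_{ij}=\delta_{ij}-c^{ij}$. Therefore
\begin{gather*}
G^0=\tfrac12a_t+3a+\partial_jb^j+\tfrac12c^{jj}_t,\qquad G^i=b^i_t+2b^i+\tfrac12\partial_ia+q^i,\\
Q^{00}=3+a_t-2G^0,\qquad Q^{0i}=2b^i_t+b^i+q^i-2G^i,\qquad Q^{ij}=2(a-1)\delta^{ij}+2c^{ij}_t-2c^{ij}.
\end{gather*}
To the same order, the left-hand sides in (\ref{red}) are $-Pa$, $\,-Pb+2b_t+2b$, and $-Pc+4c_t+2c+(2+4a)I$. Substitution gives (\ref{abc}). \eop

The constraint equations are
\begin{equation}\label{constr}
R(h)-|{\sf k}|^2+(\tr{\sf k})^2=6+\ve\big(|\phi_1|^2+|d\phi_0|^2+2V(\phi_0)\big),\qquad\dv{\sf k}-d\tr{\sf k}=\ve\,\phi_1\cdot d\phi_0 .
\end{equation}

\begin{lemma}\label{Ldata}
Let $\phi_0,\pi_0$ be smooth on a flat torus, with $\int\pi_0\cdot\partial_i\phi_0=0$ for each $i$. For small $\ve$ there is a solution of (\ref{constr}) with $h=e^{2\sigma}I$ and $\phi_1=e^{-3\sigma}\pi_0$, where $\sigma$ and ${\sf k}-h$ are $O(\ve)$ in every $C^j$. It inherits the symmetries of $(\phi_0,\pi_0,V)$.
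\end{lemma}

\pf By the assumption there is a vector field whose trace-free symmetrized gradient $Z$ satisfies $\dv_IZ=\pi_0\cdot d\phi_0$. For any constant ${\sf H}$, the tensor ${\sf k}={\sf H}h+\ve e^{-\sigma}Z$ solves the second constraint. We solve the first one for ${\sf H}$ near $1$ and $\sigma$ of mean zero. Its linearization at $\ve=0$ is $-4\Delta\sigma+12({\sf H}-1)$, which is an isomorphism. The implicit function theorem gives a locally unique solution. \eop

\section{Proof of Theorem~\ref{T1}}\label{S3}

The integer $s\ge10$ will be fixed in Section~\ref{S5}. Write $\|f\|_s=\|f\|_{H^s}+\|f_t\|_{H^{s-1}}$. We call a solution of (\ref{red}) {\it regular at $(t_0,x_0)$ with frame $A\in GL_3(\R)$} if, in the coordinates $t'=t-t_0$, $x'=A(x-x_0)$, its data on $\{t'=0,\ |x'|\le4\}$ satisfy
\[
\|w\|_s\le\delta,\qquad\|\phi\|_s\le M .
\]

\begin{lemma}\label{Lstep}
For every sufficiently large $M$ there are $T\ge1$, $\delta_0>0$ and $C$ with the following property. Let $\delta\le\delta_0$ and $\ve\le\delta^{3/2}$, and let smooth data for (\ref{red}) be regular at $(0,0)$ with frame $I$. Then the solution exists in
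\[
{\mathcal D}=\{0\le t\le T,\ |x|<2+2e^{-t}\},
\]
and $\|w\|_s\le C\delta$, $\|\phi\|_s\le C$ on the time slices of ${\mathcal D}$. Moreover, it is regular at $(T,0)$ with frame $e^T\Pi$, where $\Pi=(I+c(T,0))^{-1/2}$.
\end{lemma}

\pf Extend the data to the torus $(\R/10{\mathbb Z})^3$ by a bounded extension operator. In this proof $C_0$ denotes absolute constants, and only the constants $C'$ may depend on $T$. We choose $\delta_0$ last.

{\it Existence.} Let $\phi^*$ solve (\ref{KG}) with the same data as $\phi$. It is bounded by Proposition~\ref{P1}. Suppose that $\|w\|_s\le\delta^{3/4}$ and $|\phi-\phi^*|\le1$ on an initial part of $[0,T]$. The energy and Moser inequalities give, in this order,
\begin{equation}\label{fin}
\|\phi\|_s\le C_Me^{C_Mt},\quad\|{\sf N}\|_{H^{s-1}}\le C'\delta^{3/2},\quad\|w\|_s\le C'\delta,\quad\|\phi-\phi^*\|_{s-1}\le C'\delta .
\end{equation}
These bounds improve the assumptions, so the solution exists on $[0,T]$ and satisfies them. The coordinate speed of light is below $\frac32e^{-t}$. Hence the solution in ${\mathcal D}$ does not depend on the extension.

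{\it The metric.} Let $P_0=\partial_t^2+3\partial_t-e^{-2t}\Delta$. With all norms taken in $H^{s-1}$, put
\[
E_1(f)^2=\|f_t\|^2+e^{-2t}\|\nabla f\|^2,\qquad E_2(f)^2=\|f_t+2f\|^2+e^{-2t}\|\nabla f\|^2+\|f\|^2 .
\]
Since $\partial_t^2+5\partial_t+6=(\partial_t+3)(\partial_t+2)$, integration by parts gives
\[
\dot E_1\le-E_1+\|P_0f\|,\qquad\dot E_2\le-\tfrac32E_2+\|(P_0+2\partial_t+6)f\| .
\]
We apply this to (\ref{abc}). Passing from $P_0$ to $P$ changes the energies by a factor $1+O(C'\delta)$ and, by (\ref{fin}), adds errors $O(C'\delta^2)$ to these inequalities. We estimate $c$ first, and then $a$ and $b$ by means of $\|q\|\le C_0E_1(c)$. The result is
\begin{equation}\label{dec}
E_1(c)+E_2(a)+E_2(b)\le C_0e^{-t}\delta+C'\delta^{3/2}.
\end{equation}
In the coordinates $t'=t-T$, $x'=e^T\Pi x$ the new unknowns are
\[
a'=a,\qquad b'=\Pi b,\qquad c'=\Pi\big(c-c(T,0)\big)\Pi .
\]
By scaling and Sobolev embedding, $\|f(e^{-T}\cdot)\|_{H^{s-1}(B_5)}\le C_0\|f\|_{H^{s-1}}$. Since $c'$ vanishes at the origin, it is controlled by its gradient. Hence (\ref{dec}) gives
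\begin{equation}\label{w'}
\|w'\|_s\le C_0e^{-T}\delta+C'\delta^{3/2}\qquad\mbox{on }\{t'=0,\ |x'|\le4\}.
\end{equation}

{\it The scalar field.} By Proposition~\ref{P1} and (\ref{fin}), there is $T_0=T_0(M)$ such that $|\phi|\le C_V$ for $T_0\le t\le T$. For any point $x_1$ put $y=e^t(x-x_1)$ and
\[
J(t)^2=\sum_{|\alpha|=s-1}\int_{|y|<5}\big(|\partial_y^\alpha\phi_t|^2+|\nabla_y\partial_y^\alpha\phi|^2\big)\,dy,
\]
where $\phi_t$ is taken at fixed $x$. The boundary $|y|=5$ is spacelike, and energy flows out through it. The energy identity for $\partial_x^\alpha\phi=e^{(s-1)t}\partial_y^\alpha\phi$ gives, with the same modification of the energy as above,
\[
\dot J\le(\tfrac32-s)J+C_0\|V'(\phi)\|_{H^{s-1}(|y|<5)}+C'\delta .
\]
For $t\ge T_0$ the middle term is at most $J+C_V$, by Moser's inequality and interpolation. Therefore $J\le C_V+C_Me^{-t}$. By interpolation the same bound holds for $\|\phi\|_{H^s(|y|<5)}$, and so for $|e^{-2t}\Delta\phi|$ at every point. Integrating
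\[
\phi_{tt}+3\phi_t=e^{-2t}\Delta\phi-V'(\phi)+O(C'\delta)
\]
from $T_0$ gives the same bound for $|\phi_t|$. Thus $\|\phi\|_s\le C_V+C_Me^{-T}$ in the new coordinates.

Take $M\ge2C_V$. Then choose $T>T_0$ so large that $C_Me^{-T}\le M/2$ and $C_0e^{-T}\le1/2$ in (\ref{w'}). Finally choose $\delta_0$ small. \eop

From now on $M$ and $T$ are fixed, $\delta$ is small, and constants may depend on $V$ and $M$.

Take a chart as in (\ref{data}). Multiply the data for $w$ and $\phi$ by a cut-off function equal to $1$ on $B_6$. After enlarging $M$, and for $\ve_0$ small in terms of $\delta$, the resulting data on $\R^3$ are regular at every point with frame $I$. We apply Lemma~\ref{Lstep} at every point. The local solutions agree on overlaps by uniqueness, and at time $T$ the solution is again regular at every point. By induction we obtain a smooth solution of (\ref{red}) on $[0,\infty)\times\R^3$.

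Along a worldline $x=x_0$ this construction gives frames $A_0=I$, $A_{j+1}=e^T\Pi_jA_j$, with $\Pi_j=I+O(\delta)$. Fix a smooth function $\eta$ equal to $0$ near $0$ and to $1$ near $T$. For $jT\le t\le(j+1)T$ put
\[
A(t)=e^{t-jT}\,\Pi_j^{\eta(t-jT)}A_j,\qquad\Omega=\dot AA^{-1},\qquad y=A(t)(x-x_0).
\]
Then $\Omega-I$ and each of its derivatives are $O(\delta)$. In the coordinates $(t,y)$ we use the frame
\[
e_0=\partial_t+(\Omega y)\cdot\nabla_y,\qquad e_i=\partial_{y_i},
\]
so that $e_0$ is the time derivative at fixed $x$. Let $u^{\mu\nu}$ be the components of $g^{-1}$ in this frame, and let
\[
u=(u^{\mu\nu},\phi),\qquad U=(u,e_0u,\nabla_yu).
\]
By Lemma~\ref{Lstep}, $U$ is bounded in $H^{s-1}(B_3)$ uniformly in $t$. Its metric components differ by $O(\delta)$ in this norm from their constant de~Sitter values. Using (\ref{red}) for the higher time derivatives, we obtain
\begin{equation}\label{close}
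\|g-\bar g\|_{C^5([0,\infty)\times\overline{B_3})}\le C\delta,\qquad\bar g=-dt^2+|dy-y\,dt|^2 .
\end{equation}
In particular $|y|$ increases along future causal curves in $3/2\le|y|\le3$. So the cylinder $|y|<3$ contains its own past.

\begin{lemma}\label{Lobs}
A future inextendible causal curve starting at the origin is a graph $x(t)$, $0\le t<\infty$. The limit $x_\infty=\lim x(t)$ exists, and the curve stays in the cylinder $|y|<3$ centred at $x_\infty$.
\end{lemma}

\pf A causal curve through $(t_1,x_0)$ stays in a compact part of the set ${\mathcal D}$ centred at $x_0$ until the next multiple of $T$. Hence $t\to\infty$ along it.

Let $x_0=x(t_1)$. The past of $(t_1,x_0)$ lies in $|y|\le2$, so
\begin{equation}\label{conf}
|A_{x_0}(t)(x(t)-x_0)|\le2\qquad(t\le t_1).
\end{equation}
Since $\|A_{x_0}(t)^{-1}\|\le e^{-t/2}$, the limit $x_\infty$ exists. Up to a factor $1+O(\delta)$, the norm $|A_{x_0}(t)\,\cdot\,|$ is dual to the form $g^{ij}(t,x_0)$, which is continuous in $x_0$. Letting $t_1\to\infty$ in (\ref{conf}) gives $|A_{x_\infty}(t)(x(t)-x_\infty)|\le2+C\delta$. \eop

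\noindent{\bf Completion of the proof of Theorem~\ref{T1}.}
The base of this cylinder lies in $B_6$. So (\ref{EKG}) holds in the cylinder, and the cylinder embeds in the maximal development. The curve has no future endpoint there. Indeed, the timelike lines $x={\rm const}$ show that its Lorentzian distance from a compact part of $\Sigma$ tends to infinity. Since the centre of the chart is arbitrary, every future inextendible causal curve from $\Sigma$ is of this form.

For $\bar g$ one has $\nabla^2t=-(\bar g+dt^2)$. Along an affinely parametrized geodesic with $g(\gamma',\gamma')\in\{0,-1\}$, estimate (\ref{close}) therefore gives
\[
t''=\nabla^2t(\gamma',\gamma')\le1-\tfrac12(t')^2 .
\]
Thus $t'$ is bounded. As $t\to\infty$, the affine parameter tends to infinity. \eop

\section{The Cosmological Horizon and Its Area}\label{S4}

Fix an observer $\gamma$ and the cylinder given by Lemma~\ref{Lobs}. Write $y=r\omega$ with $\omega\in S^2$.

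\begin{lemma}\label{Lhor}
There is $f(t,\omega)$ with $\|f-1\|_{C^{3,1}([0,\infty)\times S^2)}\le C\delta$ such that $\cH=\{r=f\}$ is null and the chronological past of $\gamma$ in $t\ge0$ is $\{r<f\}$.
\end{lemma}

\pf Put $\zeta=f-1$. By (\ref{close}), the graph is null if
\[
\zeta_t=\zeta+{\mathcal G}(t,\omega,\zeta,\nabla\zeta),\qquad{\mathcal G}(t,\omega,\zeta,p)=1-\sqrt{1+|p|^2(1+\zeta)^{-2}}+O_{C^5}(\delta).
\]
Solve this equation backward in time from $\zeta(n,\cdot)=0$. As long as $\|\zeta\|_{C^4(S^2)}$ is small, differentiation gives
\[
(\partial_t-{\mathcal G}_p\cdot\nabla)\nabla^j\zeta=\nabla^j\zeta+O\big(\delta+\|\zeta\|_{C^4}^2\big),\qquad0\le j\le4 .
\]
Integrating along characteristics,
\[
\|\zeta(t)\|_{C^4}\le C\int_t^ne^{t-t'}\big(\delta+\|\zeta(t')\|_{C^4}^2\big)\,dt' .
\]
So the solution exists on $[0,n]$ and is $O(\delta)$ in $C^4$. The equation bounds the time derivatives as well. A subsequential limit as $n\to\infty$ gives $f$.

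Let $z=r-f$. In $1/2\le r\le3$ let $m$ be the minimum of $Xz$ over causal vectors $X$ with $Xt=1$. The function $m$ is $C^1$-close to $r-1$ and vanishes on $\cH$. Hence $m\ge z/2$ for $z\ge0$, and $m\le z/2$ for $z\le0$.

It follows that an inextendible future timelike curve from a point with $z\ge0$ keeps $z\ge0$ until it leaves the cylinder, and that it does leave. So $z<0$ on $\gamma$ and on its past. Conversely, from a point with $z<0$ a causal curve reaches $r\le1/2$, and a timelike curve continues from there to $y=0$. The chronological future of the point then contains all lines $x={\rm const}$ near $x_\infty$ from some time on. Hence it contains the late points of $\gamma$. \eop

Let $L$ be the generator of $\cH$ with $Lt=1$. Then $L=\partial_t+O_{C^2}(\delta)$ and
\[
\nabla_LL=\kappa L,\qquad\kappa=-\nabla^2t(L,L)=1+O_{C^1}(\delta).
\]
Let $\chi(X,Y)=g(\nabla_XL,Y)$ on the sections $S_t$, and let $\theta=\tr\chi$. The Raychaudhuri equation and the first variation of area give
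\begin{equation}\label{Ray}
L\theta=\kappa\theta-|\chi|^2-\ve|L\phi|^2,\qquad\frac d{dt}|S_t|=\int_{S_t}\theta .
\end{equation}
A negative value of $\theta$ would grow exponentially along its generator. But $\theta$ is bounded, so $\theta\ge0$. The area $|S_t|$ is also bounded. This proves part (i) of Theorem~\ref{T2}.

\section{Estimates of Higher Derivatives and Analyticity of the Limits}\label{S5}

In the cylinder, (\ref{red}) is a first order system
\begin{equation}\label{sys}
e_0U=\cA^j\partial_{y_j}U+F(t,U).
\end{equation}
The matrices $\cA^j$ are analytic functions of $u^{\mu\nu}$ alone, and are symmetrized by ${\rm diag}(1,-u^{00},u^{ij})$. The function $F$ is analytic in $U$ and depends on $t$ polynomially through $\Omega$ and $\dot\Omega$.

We need one structural fact. For small $\delta$, the derivative of $F$ with respect to $(e_0u,\nabla u)$, evaluated on the solution, is bounded in $C^2(B_3)$ by an {\it absolute} constant. Indeed, derivatives of $\phi$ enter the metric equations only with the factor $\ve$. They enter the scalar equation linearly, with coefficients depending on $u^{\mu\nu}$ and $\Omega$ only, and derivatives of the metric do not enter that equation.

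\begin{proposition}\label{Pan}
All derivatives of $U$ are bounded on $[0,\infty)\times B_3$. There are $C$ and $R$ such that
\[
\limsup_{t\to\infty}\|\partial_y^\alpha U(t)\|_{H^2(B_3)}\le CR^{|\alpha|}|\alpha|!\qquad\mbox{for all }\alpha .
\]
\end{proposition}

\pf All norms are those of the algebra $H^2(B_3)$. Suppose that $e_0Z=\cA^j\partial_jZ-\beta(t)Z+{\sf f}$ with a scalar $\beta$. The boundary $|y|=3$ is an outflow boundary. So the symmetrizer defines a norm $\|\cdot\|_t$, equivalent to $\|\cdot\|$ within a factor $2$, for which
\begin{equation}\label{en}
\frac d{dt}\|Z\|_t\le(C_1-\beta)\|Z\|_t+2\|{\sf f}\|
\end{equation}
with an absolute constant $C_1$.

For $\xi\ne0$ let $D_\xi=|A(t)\xi|^{-1}\xi\cdot\nabla_x$. This is the derivative in the unit direction $\hat\xi=A\xi/|A\xi|$ of the $y$-space, and
\[
e_0D_\xi=D_\xi e_0-(\Omega\hat\xi\cdot\hat\xi)D_\xi,\qquad\Omega\hat\xi\cdot\hat\xi\ge3/4 .
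\]
Write $D^k=D_{\xi_1}\cdots D_{\xi_k}$. Then $Z=D^kU$ satisfies (\ref{en}) with
\[
\beta\ge3k/4,\qquad{\sf f}=[D^k,\cA^j]\partial_jU+D^kF .
\]
Taking suprema over all directions, define
\[
p_k=\sup\frac{\|D^kU\|}{k!},\qquad a_k=\sup\frac{\|D^k\cA\|}{k!},\qquad r_k=\sum_{l=2}^kC^l\sum_{\substack{j_1+\dots+j_l=k\\ j_i\ge1}}p_{j_1}\cdots p_{j_l}.
\]
Since $\nabla u$ is a part of $U$, we have $\|D^ku\|/k!\le p_{k-1}$. The Fa\`a di Bruno formula and analyticity give, for $k\ge2$,
\begin{equation}\label{FdB}
a_1\le C\delta,\qquad a_k\le Cp_{k-1}+r_k,\qquad\frac{\|D^kF\|}{k!}\le C_2p_k+Cp_{k-1}+r_k .
\end{equation}
Here $C$ is independent of $k$, and $C_2$ is absolute by the structural fact. By the Leibniz rule,
\[
\frac{\|{\sf f}\|}{k!}\le(C\delta k+C_2)p_k+C\ell_k,\qquad\ell_k=p_{k-1}+r_k+k\sum_{i=2}^ka_i\,p_{k+1-i}.
\]
Integrate (\ref{en}), take the supremum over directions, and apply Gronwall's inequality. For small $\delta$ we find an absolute integer $k_0\ge2$ such that
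\begin{equation}\label{pk}
p_k(t)\le Ce^{-kt/2}p_k(0)+C\int_0^te^{-k(t-t')/2}\ell_k(t')\,dt'\qquad(k>k_0).
\end{equation}

We now fix $s=\max(10,k_0+3)$. Then $p_k$ is bounded in time for $k\le k_0$. By (\ref{FdB}), $\ell_k$ is controlled by $p_1,\dots,p_{k-1}$. Hence every $p_k$ is bounded, and (\ref{sys}) bounds the time derivatives. Moreover, $m_k=\limsup_{t\to\infty}p_k$ satisfies
\[
m_k\le\frac Ck\limsup_{t\to\infty}\ell_k\qquad(k>k_0).
\]

We claim that $m_j\le(m_1+1)R^{j-1}j^{-2}$ for all $j\ge1$ if $R$ is large. This is clear for $j\le k_0$. Assume it for $j<k$. Using $\sum_{0<j<i}j^{-2}(i-j)^{-2}\le14\,i^{-2}$, we get for $2\le i\le k$
\[
\limsup r_i\le i^{-2}\sum_{l\ge2}C^lR^{i-l}\le CR^{i-2}i^{-2},\qquad\limsup a_i\le CR^{i-2}i^{-2}.
\]
Therefore $\limsup\ell_k\le CkR^{k-2}k^{-2}$ and $m_k\le CR^{k-2}k^{-2}$, with $C$ independent of $k$ and of large $R$. This closes the induction. \eop

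Let $t_n\to\infty$. By Proposition~\ref{Pan} and Lemma~\ref{Lhor}, along a subsequence the translates of $u$ and $\Omega$ converge smoothly on compact sets, and those of $f$ converge in $C^3_{\rm loc}$. From here until the end of Section~\ref{S6}, the letters $g,\phi,\cH,L,\dots$ refer to such a limit on $\R\times B_3$. It satisfies (\ref{EKG}), and the bounds of (\ref{close}) and Lemma~\ref{Lhor} hold for all $t\in\R$. Each derivative of $g$ and $\phi$ is bounded.

\begin{lemma}\label{Llim}
The limit is real analytic in suitable coordinates. On $\cH$ one has $\chi=0$ and $L\phi=0$.
\end{lemma}

\pf Solve $\dot A=\Omega A$, $A(0)=I$, and put $x=A^{-1}y$. In the coordinates $(t,x)$ the limit solves the analytic system (\ref{red}). By Proposition~\ref{Pan}, its Cauchy data on every slice are analytic. The Cauchy--Kovalevskaya theorem and local uniqueness show that it is analytic in $(t,x)$.

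All sections of $\cH$ have area ${\sf A}$, and $\theta\ge0$. Hence $\theta=0$. Since $\ve>0$, equation (\ref{Ray}) gives $\chi=0$ and $L\phi=0$. \eop

\section{The Killing Field. Proof of Theorem~\ref{T2}}\label{S6}

Since $\chi=0$, the hypersurface $\cH$ is totally geodesic. This expresses the second derivatives of $f$ through $f$, $df$ and the Christoffel symbols. So $f$ is smooth, with bounded derivatives of all orders.

Label the generators by $\vartheta\in S_0$. The flow of $L$ maps $S_0$ isometrically onto $S_t$. The first derivatives of these isometries are bounded, and their second derivatives are expressed through the first ones and the Christoffel symbols of the sections. Hence the parametrization of $\cH$ by $(t,\vartheta)$ has bounded derivatives of all orders. The same is true of
\[
\nu(t,\vartheta)=\int_{-\infty}^t\exp\Big(-\int_{t'}^t\kappa(t'',\vartheta)\,dt''\Big)dt'=1+O_{C^1}(\delta).
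\]
As $L\nu+\kappa\nu=1$, the field $K=\nu L$ on $\cH$ satisfies $\nabla_KK=K$.

Put $v=\int_0^t\nu^{-1}dt'$, so that $Kv=1$. Let $\underline K$ be the null normal to the level sets of $v$ in $\cH$ with $g(K,\underline K)=1$. Let $\rho$ be the affine parameter along the geodesics with initial velocity $\underline K$. In the Gaussian null coordinates $(v,\rho,\vartheta^A)$ near $\cH=\{\rho=0\}$,
\begin{equation}\label{gnc}
\begin{gathered}
g_{\rho v}=1,\qquad g_{\rho\rho}=g_{\rho A}=0,\qquad g_{vA}=O(\rho),\qquad g_{vv}=-2\rho+O(\rho^2),\\
g^{\rho v}=1,\qquad g^{vv}=g^{vA}=0,\qquad g^{\rho A}=O(\rho),\qquad g^{\rho\rho}=2\rho+O(\rho^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{Lpoly}
In these coordinates, each derivative of $g_{\mu\nu}$ and $\phi$ at $\rho=0$ grows at most polynomially in $|v|$.
\end{lemma}

\pf The derivatives of $v(t,\vartheta)$ grow at most linearly, and $\partial_tv$ is close to $1$. So the derivatives of $t(v,\vartheta)$ grow at most polynomially. The vector $\underline K$ is a quadratic polynomial in $\partial_\vartheta v$ whose coefficients have bounded derivatives in $(t,\vartheta)$. By the geodesic equation, the $\rho$-derivatives of the coordinate map at $\rho=0$ are polynomials in $\underline K$ and in derivatives of the Christoffel symbols of the coordinates $(t,y)$. The latter are bounded. \eop

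\begin{proposition}\label{Pflat}
The tensor $\dot g=\partial_vg$ and the function $\dot\phi=\partial_v\phi$ vanish to infinite order on $\cH$.
\end{proposition}

\pf We show by induction that $\dot g,\dot\phi=O(\rho^k)$ for all $k\ge1$. The case $k=1$ follows from Lemma~\ref{Llim} and (\ref{gnc}). Assume the statement for some $k$. Note that $\dot g_{\rho\mu}=0$.

{\it Step 1: $\dot g_{vv}$ and $\dot g_{vA}$ are $O(\rho^{k+1})$.} Let first $k=1$. As $\chi=0$, there is a one-form $\alpha$ on $\cH$ with $\nabla_XK=\alpha(X)K$ for tangent $X$. Then $R(X,Y)K=d\alpha(X,Y)K$ for tangent $X,Y$. Taking the trace in a null frame gives $\Ric(X,K)=d\alpha(K,X)$. The left-hand side vanishes by (\ref{EKG}), and $\alpha(K)=1$. So ${\mathcal L}_K\alpha=0$. Since $\alpha_A=-\frac12\partial_\rho g_{vA}$, the claim follows.

Let $k\ge2$ and $\dot g=\rho^kY+O(\rho^{k+1})$. The terms of lowest order in $\partial_v\Ric$ are those with two $\rho$-derivatives of $\dot g$. By (\ref{gnc}),
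\[
2\,\partial_v\Ric_{\rho\mu}=k(k-1)\rho^{k-2}Y_{v\mu}+O(\rho^{k-1}),\qquad\mu\in\{v,A\}.
\]
By (\ref{EKG}) the left-hand side is $O(\rho^{k-1})$. So $Y_{v\mu}=0$.

{\it Step 2: the remaining components.} We now have
\[
\dot g=\rho^kY_{AB}\,d\vartheta^Ad\vartheta^B+O(\rho^{k+1}),\qquad\dot\phi=\rho^k\Psi+O(\rho^{k+1}),
\]
where $Y$ and $\Psi$ depend on $(v,\vartheta)$. The components of $\dot\Gamma=\partial_v\Gamma$ are $O(\rho^k)$, except for
\[
\dot\Gamma^v_{AB}=-\tfrac k2\rho^{k-1}Y_{AB}+O(\rho^k),\qquad\dot\Gamma^A_{\rho B}=\tfrac k2\rho^{k-1}Y^A_B+O(\rho^k).
\]
Since $\partial_vg^{\rho\mu}=O(\rho^{k+1})$, we also get from (\ref{gnc})
\[
\dot\Gamma^\rho_{AB}=-\tfrac12\rho^k(\partial_vY_{AB}+2kY_{AB})+O(\rho^{k+1}).
\]
We insert this in the identity $\partial_v\Ric_{AB}=\nabla_\sigma\dot\Gamma^\sigma_{AB}-\nabla_A\dot\Gamma^\sigma_{\sigma B}$. In the terms without derivatives, the two exceptional components are multiplied only by $\Gamma^\sigma_{\sigma v}$, $\Gamma^A_{vB}$ or $\Gamma^\rho_{AB}$. All of these are $O(\rho)$. Hence
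\[
\partial_v\Ric_{AB}=\partial_v\dot\Gamma^v_{AB}+\partial_\rho\dot\Gamma^\rho_{AB}+O(\rho^k)=-k\rho^{k-1}(\partial_vY_{AB}+kY_{AB})+O(\rho^k).
\]
Next, $g^{\mu\nu}\dot\Gamma^\sigma_{\mu\nu}\partial_\sigma\phi=O(\rho^k)$, because the exceptional components are multiplied by $\partial_v\phi$ or by $g^{\rho B}$. Therefore
\[
\partial_v\Box_g\phi=2\partial_v\partial_\rho\dot\phi+\partial_\rho(g^{\rho\rho}\partial_\rho\dot\phi)+O(\rho^k)=2k\rho^{k-1}(\partial_v\Psi+k\Psi)+O(\rho^k).
\]
By (\ref{EKG}), both $\partial_v\Ric_{AB}$ and $\partial_v\Box_g\phi$ are $O(\rho^k)$. So along each generator $Y$ and $\Psi$ are constant multiples of $e^{-kv}$. Letting $v\to-\infty$ and using Lemma~\ref{Lpoly}, we conclude that $Y=0$ and $\Psi=0$. \eop

We use Nomizu's extension theorem \cite{No}; see \cite{Ch} for the Lorentzian case. It states that on a simply connected real analytic pseudo-Riemannian manifold, a Killing field defined on a connected open set extends to the whole manifold.

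\begin{lemma}\label{LK}
The field $K$ extends to a Killing field on $\R\times B_3$ with $K\phi=0$ and $K=\partial_t+O_{C^1}(\delta)$.
\end{lemma}

\pf A Killing field $X$ satisfies an identity $\nabla^2X={\rm Riem}*X$. Along any curve this is a linear ordinary differential system for $(X,\nabla X)$. By Proposition~\ref{Pflat}, $\partial_v$ satisfies the identity to infinite order on $\cH$.

Fix $p\in\cH$. Solve the system along the geodesics from $p$, starting with the $1$-jet of $\partial_v$. This defines an analytic field $X$ near $p$ with the same Taylor series as $\partial_v$. The analytic tensors ${\mathcal L}_Xg$ and $X\phi$ vanish to infinite order at $p$, so they vanish near $p$. By Nomizu's theorem $X$ extends to $\R\times B_3$, and $X\phi=0$ by analyticity. The $1$-jets of $X$ and $\partial_v$ solve the same system along curves in $\cH$. Hence $X=K$ on $\cH$.

On $\cH$, the field $K$ and its tangential derivatives are $O(\delta)$-close to those of the Killing field $\partial_t$ of $\bar g$. They determine the whole $1$-jet, since $\nabla K$ is antisymmetric. Transport along segments in the slices $t={\rm const}$, together with (\ref{close}), gives the last assertion. \eop

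\noindent{\bf Completion of the proof of Theorem~\ref{T2}.}
The function $\Lambda=-g(K,K)$ is $C^1$-close to $1-r^2$ and vanishes on $\cH$. Hence $K$ is timelike inside $\cH$. Each orbit of $K$ there crosses the slice $t=0$ once.

For hypersurface orthogonality we use the classical argument of Lichnerowicz (see \cite{He}). The twist form $\varpi=*(K\wedge dK)$ satisfies
\[
d\varpi=\pm2*\big(K\wedge\Ric(K,\cdot)\big),\qquad\dv(\Lambda^{-2}\varpi)=0\quad\mbox{where }\Lambda\ne0 .
\]
Since $K\phi=0$, the form $\Ric(K,\cdot)$ is proportional to $K$. So $\varpi=d\Theta$, and $K\Theta=0$. As $K$ is normal to $\cH$, the form $\varpi$ vanishes on $\cH$, and $\Theta$ is constant there. On the ball $\{t=0,\ r<f\}$ the equation $\dv(\Lambda^{-2}d\Theta)=0$ is elliptic and has no term of order zero. By the maximum principle $\Theta$ is constant. Thus $K\wedge dK=0$, and the limit is a static solution. \eop

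\section{Application to the Higgs Potential. Proof of Theorem~\ref{T3}}\label{S7}

Consider a limit from Theorem~\ref{T2}. Below, $\int$ without a domain denotes the integral over $\{t=0,\ r<f\}$ against the positive form $i_K{\rm vol}$. If $f_1,f_2$ are invariant under $K$, then $X=f_1\nabla f_2$ commutes with $K$ and is tangent to $\cH$. Stokes' theorem for $i_Xi_K{\rm vol}$ gives $\int\dv X=0$. So we may integrate by parts without boundary terms.

Inside $\cH$, reflection of the static time is an isometry that preserves $\phi$. Let $\cW$ be the Weyl tensor. In an orthonormal frame adapted to $K$, the components of $\nabla\phi$, $\nabla^2\phi$, $\cW$ and $\nabla\cW$ with an odd number of time indices vanish. Hence the Lorentzian squares of these tensors are the sums of the squares of their components.

\begin{lemma}\label{LW}
If $\phi$ is constant in the limit, then $g$ has constant curvature $\kappa_0=1+\ve V(\phi)/3$, and ${\sf A}=4\pi/\kappa_0$.
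\end{lemma}

\pf We have $\Ric=3\kappa_0g$. The Weyl tensor of such a four-dimensional metric satisfies $\Box\cW=6\kappa_0\cW+\cW*\cW$, with a universal quadratic term \cite{Be}. Therefore
\[
0=\tfrac12\int\Box|\cW|^2\ge\int\Big(|\nabla\cW|^2+(6\kappa_0-C|\cW|)|\cW|^2\Big).
\]
The scalar $|\cW|^2$ is $O(\delta^2)$ by (\ref{close}). So $\cW=0$ inside $\cH$, and everywhere by analyticity. Since $\chi=0$, the Gauss equation shows that the sphere $S_0$ has curvature $\kappa_0$. \eop

\noindent{\bf Proof of part (i).}
Since $V''\ge-4$,
\[
\int|\Box\phi|^2=\int\Box\phi\cdot V'(\phi)=-\int\sum_{I,J}V_{IJ}\,g(\nabla\phi^I,\nabla\phi^J)\le4\int|\nabla\phi|^2 .
\]
Bochner's formula and the inequality $|\nabla^2\phi|^2\ge\frac14|\Box\phi|^2$ give
\[
\int\Big((3+\ve V)|\nabla\phi|^2+\ve\sum_{I,J}g(\nabla\phi^I,\nabla\phi^J)^2\Big)=\int\big(|\Box\phi|^2-|\nabla^2\phi|^2\big)\le3\int|\nabla\phi|^2 .
\]
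As $V\ge0$ and $\ve>0$, the field $\phi$ is constant. Then $V'(\phi)=0$, and Lemma~\ref{LW} applies. \eop

\noindent{\bf Proof of part (ii).}
We construct data whose horizon is already larger than that of the de~Sitter solution with $\phi=0$. Let $\phi_0=\pi_0$ be an odd periodic function of $x_1$, equal to $(\eta x_1,0,\dots,0)$ for $|x_1|\le1$, with a constant $\eta>0$. Put
\[
{\mathcal E}=\int_{B_1}\Big(\tfrac12|\pi_0|^2+\tfrac12|\nabla\phi_0|^2+V(\phi_0)-\pi_0\cdot(x\cdot\nabla)\phi_0\Big)dx=\frac{4\pi}3V(0)+\frac{2\pi}{15}(4-\mu^2)\eta^2+O(\eta^4).
\]
Fix $\eta$ so small that ${\mathcal E}<\frac{4\pi}3V(0)$. Take the data of Lemma~\ref{Ldata}. Sections~\ref{S3}--\ref{S6} apply to them with $\delta=\ve^{2/3}$. By uniqueness, the solution is invariant under $(x_1,\phi)\mapsto(-x_1,-\phi)$. So $\phi$ vanishes on the worldline of the observer $x=0$.

Let $S_0=\{r=1+\zeta\}$ now be the initial section of this observer's horizon. We expand $|S_0|-\int_{S_0}\theta$, a quantity used as a dynamical entropy in \cite{HWZ}. Put $p={\sf k}-h$, and let $\tr_Sp$ be its trace on the unit sphere. The expansion $\theta$ is the trace of ${\sf k}$ on $S_0$ minus the outward mean curvature of $S_0$. Up to errors $O(\delta^2)$,
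\[
|S_0|=4\pi+2\int_{S^2}(\zeta+\sigma),\qquad\theta=\tr_Sp+\Delta_{S^2}\zeta+2\zeta+2\sigma-2\partial_r\sigma .
\]
Up to errors $O(\ve^2)$, the constraints (\ref{constr}) read
\[
4\tr p-4\Delta\sigma=\ve\big(|\pi_0|^2+|\nabla\phi_0|^2+2V(\phi_0)\big),\qquad\dv(p-(\tr p)I)=\ve\,\pi_0\cdot d\phi_0 .
\]
We apply the divergence theorem on $B_1$ to the field $2\nabla\sigma+(p-(\tr p)I)x$ and obtain
\[
|S_0|-\int_{S_0}\theta=4\pi+\int_{S^2}(2\partial_r\sigma-\tr_Sp)+O(\delta^2)=4\pi-\ve{\mathcal E}+O(\ve^{4/3}).
\]
Since $\theta\ge0$ and the area is nondecreasing, for small $\ve$
\[
{\sf A}\ge4\pi-\ve{\mathcal E}-C\ve^{4/3}>\frac{4\pi}{1+\ve V(0)/3}.
\]

If $\phi$ were constant in some limit, the constant would be $0$, and this would contradict Lemma~\ref{LW}. So $\phi$ is nonconstant in every limit. The tensor $d\phi\otimes d\phi$ is then nonzero somewhere and annihilates $K$, so it is not proportional to $g$. By (\ref{EKG}), the limit metric is not even an Einstein metric. \eop

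\end{document}
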